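\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\wn}[1]{[\![#1]\!]}
\newcommand{\ov}{\overline}
\newcommand{\DD}{\mathsf D}
\newcommand{\EE}{\mathscr E}
\newcommand{\YY}{\mathscr Y}
\newcommand{\ZZ}{\mathscr Z}

\title{A Short Proof of Existence and Steady Streaming for Viscous Flow past a Periodically Translating Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galdi proved that a body translating with a small periodic velocity of zero average generates a unique regular time-periodic Navier--Stokes flow, which is steady to leading order far from the body. We give a short proof of this result. It rests on the Lax--Milgram lemma, the regularity of steady Stokes flow, and the pointwise bound for the Oseen tensor. The proof also gives uniqueness among solutions of any size, and shows that the leading term is a Landau solution whether or not the body moves.
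\end{abstract}

\section{Introduction}

A rigid body $\mathscr B$ translates through a Navier--Stokes liquid that fills the rest of space and is still at infinity. Its velocity $\xi=\xi(t)$ is $T$-periodic with zero average, so $\mathscr B$ returns to its starting position after each period. In a frame attached to $\mathscr B$, and with unit density and viscosity, the velocity $u$ and the pressure $p$ of the liquid obey
\begin{equation}\label{NS}
\begin{gathered}
\partial_tu-\xi\cdot\nabla u+u\cdot\nabla u=\Delta u-\nabla p+b,\quad \Div u=0\quad\text{in }\Omega\times\R,\\
u=\xi\quad\text{on }\partial\Omega\times\R .
\end{gathered}
\end{equation}
Here $\Omega$ is the exterior of $\mathscr B$ and $b$ is a $T$-periodic body force. One expects a periodic flow in which only the time average is felt far from the body. This effect is known as steady streaming \cite{Ri}.

Galdi \cite[Theorems 3.1 and 4.1]{G} confirmed this for small data. He constructed a unique regular periodic solution with $D^ju=O(|x|^{-1-j})$, $j\le2$, and $D^jp=O(|x|^{-2-j})$, $j\le1$, and he showed that its leading term at infinity is steady. Before that, periodic flows around a moving body had been obtained in \cite{GS} without decay or uniqueness, and the case of a body at rest had been treated in \cite{Y,GaSo,KMT}.

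Three methods are now available for the decay of solutions to \eqref{NS}. The first is that of \cite{G}, extended to more general motions in \cite{G2,G3}. It uses Galerkin approximations on invading domains and a hierarchy of energy estimates. It then cuts off the solution, corrects the divergence, and compares the result with the long-time limit of a Cauchy problem. The second, due to Hishida \cite{H}, applies the duality argument of \cite{Y} to $L^q$--$L^r$ estimates for a non-autonomous evolution operator, and gives the decay of $u$. The third, due to Eiter, Kyed and Shibata \cite{EKS,ES}, combines maximal $L^p$ regularity, derived from $\mathcal R$-bounds for the resolvent, with time-periodic fundamental solutions. It gives the decay of $u$ and $\nabla u$. These later works cover rotating or deforming bodies, which we do not consider.

Our aim is to show that the results of \cite{G} on \eqref{NS} need none of this machinery. We keep the plan of \cite{G}, which is an $L^2$ theory, then decay through potentials in the frame where the liquid rests at infinity, then a contraction. Two observations make the linear theory short.

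First, since $\xi$ has zero average, the average of $\xi\cdot\nabla u$ involves only the oscillatory part of $u$, and that part is square integrable. The drift is therefore a small perturbation of the Stokes operator in a Hilbert space. The Stokes problem is solved one Fourier mode at a time, and all time derivatives come at once from Parseval's identity.

Second, the velocity need not be cut off. Continued inside the body by $\xi(t)$, it is already a solenoidal field on $\R^3$, and the body acts on it as a compactly supported measure. One convolution estimate then gives all five decay rates, and the average mass of the measure identifies the far field.

These devices have precedents. Fourier series in time are used for exterior flows in, e.g., \cite{Gbif,EK,EKS}. The rigid extension is customary in fluid--structure interaction. It amounts to Green's formula, for whose time-periodic version see \cite{ESi}. The potential representation \eqref{rep} is used in the whole space in \cite{KMT,A}. Lemma \ref{landau} is a version of the theorem of Korolev and \v Sver\'ak \cite{KS}, and its proof follows their perturbation idea, with homogeneous weights as in \cite{A}.

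Our statements are somewhat stronger than those of \cite{G}. Fewer norms of the data have to be small, and uniqueness is proved among solutions of any size. The leading term is shown to be a Landau solution for every $\xi$, which \cite{G} obtains for $\xi\equiv0$. Remarks \ref{rem3} and \ref{rem4} make the comparison precise and correct some slips in the printed statements.

Section 2 treats the linear problem. Section 3 proves existence, regularity and uniqueness for \eqref{NS}, and Section 4 describes the far field.

\section{Solvability of the Linear Problem}

We first fix the notation. The domain $\Omega=\R^3\setminus\ov{\Omega_0}$ is of class $C^4$, where $\Omega_0$ is a bounded domain with $0\in\Omega_0$ and $\ov{\Omega_0}\subset B_R:=\{|x|<R\}$. The unit normal $n$ on $\partial\Omega$ points into $\Omega_0$. We fix a smooth function $\psi$, $0\le\psi\le1$, equal to $0$ in $B_R$ and to $1$ outside $B_{2R}$. We write $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$ for the norms of $L^q(\Omega)$ and $W^{m,q}(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. For tensors, $(\Div F)_i=\partial_jF_{ji}$.

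All functions of time are $T$-periodic, a bar denotes the average over a period, and $W^{l,r}(Y)$ is the Sobolev space of $Y$-valued functions on $\R/T\mathbb Z$. We set
\[
\wn{f}_a:=\operatorname*{ess\,sup}_{x,t}\,(1+|x|)^a|f(x,t)|,
\]
where $x$ ranges over $\Omega$ or $\R^3$. Unless otherwise stated, constants depend only on $\Omega$, $T$ and $\psi$. Throughout, $\xi\in W^{3,2}(0,T)$ and $\bar\xi=0$, so that $X(t):=\int_0^t\xi$ is periodic.

Let $V:=\{v\in L^6(\Omega):\nabla v\in W^{1,2}(\Omega)\}$, with norm $\|\nabla v\|_{1,2}$. A function with gradient in $L^2(\Omega)$ satisfies $\|v\|_6\le C\|\nabla v\|_2$ after subtraction of a suitable constant \cite[Theorem II.6.1]{GaB}. Hence $V$ is a Hilbert space embedded in $W^{1,6}\subset L^\infty$. We normalize pressures so that they lie in $L^6$. Since $W^{1,2}\subset L^4$, we have $\|vz\|_{m,2}\le C\|v\|_V\|z\|_{m,2}$ for $m\le2$. The Leibniz rule in time then gives
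\begin{equation}\label{prod}
\|vz\|_{W^{l,2}(W^{m,2})}\le C\|v\|_{W^{l,2}(V)}\|z\|_{W^{l,2}(W^{m,2})},\qquad l=1,2,\quad m=0,1,2 .
\end{equation}
The same holds with $\xi$ and $\|\xi\|_{W^{l,2}(0,T)}$ in place of $v$ and its norm.

We use two classical facts.

\smallskip\noindent
{\bf (A)} \emph{Let $m\in\{0,1,2\}$, $q\in\{2,6\}$ and $g\in W^{m,q}(\Omega)$. Let $v$ be solenoidal and constant on $\partial\Omega$, with $\nabla v\in L^2(\Omega)$ and $\langle\nabla v,\nabla\varphi\rangle=\langle g,\varphi\rangle$ for all solenoidal $\varphi\in C_0^\infty(\Omega)$. Then $-\Delta v+\nabla\pi=g$ for some $\pi$, and}
\[
\|D^2v\|_{m,q}+\|\nabla\pi\|_{m,q}\le C\big(\|g\|_{m,q}+\|\nabla v\|_2\big).
\]
This is the local regularity estimate for the steady Stokes system (\cite{Ca}, \cite[Sections IV.4, IV.5]{GaB}), applied to $v$ minus a constant on balls of fixed radius and summed over a covering of $\Omega$. See also \cite[Lemma V.4.3]{GaB}.

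\smallskip\noindent
{\bf (B)} \emph{The Oseen tensor $\Gamma(\cdot,s)$, that is, the kernel of $e^{s\Delta}$ composed with the Helmholtz projector of $\R^3$, satisfies} \cite[Section VIII.3]{GaB}
\begin{equation}\label{oseen}
|D^j\Gamma(z,s)|\le C_j(|z|+\sqrt s)^{-3-j},\quad\text{\emph{hence}}\quad\int_0^\infty|D^j\Gamma(z,s)|\,ds\le C_j'|z|^{-1-j}.
\end{equation}

The linear problem to be solved is
\begin{equation}\label{LP}
\partial_tu-\xi\cdot\nabla u-\Delta u+\nabla p=f,\quad\Div u=0\quad\text{in }\Omega\times\R,\qquad u=\eta(t)\quad\text{on }\partial\Omega\times\R .
\end{equation}
We begin in the Hilbert space
\[
\EE:=\{u\in W^{2,2}(V):\ \partial_tu\in W^{2,2}(L^2),\ \Div u=0\},
\]
with its natural norm.

\begin{lemma}\label{L2}
There is $\varepsilon_*>0$ such that the following holds if $\|\xi\|_{W^{3,2}(0,T)}\le\varepsilon_*$. Let $\eta\in W^{3,2}(0,T)$ and $f\in W^{2,2}(L^2)$, with $\bar f=\Div F_0$ and $F_0\in L^2$. Then \eqref{LP} has a solution, depending linearly on $(f,\eta)$, such that
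\[
\|u\|_\EE+\|\nabla p\|_{W^{2,2}(L^2)}\le C\big(\|f\|_{W^{2,2}(L^2)}+\|F_0\|_2+\|\eta\|_{W^{3,2}(0,T)}\big).
\]
\end{lemma}

\begin{proof}
Suppose first that $\xi\equiv0$. The field $\tilde u=\frac12\curl((1-\psi)\,\eta\times x)$ is solenoidal, has bounded support, and equals $\eta$ in $B_R$. Subtracting it from $u$ adds $\Delta\tilde u-\partial_t\tilde u$ to $f$ and the average of $\nabla\tilde u$ to $F_0$. We may therefore take $\eta=0$.

Write $f=\sum_kf_ke^{i\omega kt}$ with $\omega=2\pi/T$. Let $H_k$ be the completion of the complex solenoidal fields of $C_0^\infty(\Omega)$ in the norm $(\omega|k|\|\varphi\|_2^2+\|\nabla\varphi\|_2^2)^{1/2}$. The Lax--Milgram lemma gives a unique $u_k\in H_k$ with
\[
i\omega k\langle u_k,\varphi\rangle+\langle\nabla u_k,\nabla\varphi\rangle=\langle f_k,\varphi\rangle\qquad\text{for all }\varphi\in H_k ,
\]
where for $k=0$ the right side is $-\langle F_0,\nabla\varphi\rangle$. Take $\varphi=u_k$. For $k=0$ we get $\|\nabla u_0\|_2\le\|F_0\|_2$. For $k\ne0$, the imaginary and real parts give $\omega|k|\|u_k\|_2\le\|f_k\|_2$ and $\omega\|\nabla u_k\|_2^2\le\|f_k\|_2^2$. Now (A), with $g=f_k-i\omega ku_k$, provides a pressure $p_k$ and the bounds
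\begin{gather*}
\|u_0\|_V+\|\nabla p_0\|_2\le C(\|f_0\|_2+\|F_0\|_2),\\
|k|\|u_k\|_2+\|u_k\|_V+\|\nabla p_k\|_2\le C\|f_k\|_2\qquad(k\neq0).
\end{gather*}
Multiply by $1+k^2$, square and sum. By Parseval's identity, $(u,p)=\sum_k(u_k,p_k)e^{i\omega kt}$ is the required solution. Denote its velocity by $\Lambda(f,\eta)$.

For general $\xi$ we need a fixed point of $v\mapsto\Lambda(f+\xi\cdot\nabla v,\eta)$ in $\EE$. Because $\bar\xi=0$,
\[
\ov{\xi\cdot\nabla v}=\Div\ov{\xi\otimes(v-\bar v)},\qquad\text{and}\qquad\|v-\bar v\|_{L^\infty(L^2)}\le\|\partial_tv\|_{L^1(L^2)} .
\]
Together with \eqref{prod}, this gives $\|\Lambda(\xi\cdot\nabla v,0)\|_\EE\le C\varepsilon_*\|v\|_\EE$. For small $\varepsilon_*$ the Neumann series yields the solution and the estimate.
\end{proof}

We decrease $\varepsilon_*$, if necessary, so that $|X|\le1$. The next lemma is the source of all the decay rates in Theorem \ref{main}.

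\begin{lemma}\label{pot}
Let $v,\pi\in L^\infty(L^6(\R^3))$ satisfy, in the sense of distributions,
\[
\partial_tv-\Delta v+\nabla\pi=g:=\Div G+\mu,\qquad\Div v=0\qquad\text{in }\R^3\times\R,
\]
where the $\mu(t)$ are measures supported in $B_\rho$, of total variation at most $N$. Assume that $\wn{G}_2\le N$, and that $|y|^3|g|+|y|^4|\nabla g|\le N$ for $|y|>\rho$. Then, for $|x|>2\rho$,
\[
|D^jv|\le CN|x|^{-1-j}\quad(j=0,1,2),\qquad|D^j\pi|\le CN|x|^{-2-j}\quad(j=0,1).
\]
\end{lemma}

\begin{proof}
With $E(z)=-1/(4\pi|z|)$, we have
\begin{equation}\label{rep}
v(t)=\int_0^\infty\Gamma(s)*g(t-s)\,ds,\qquad\pi(t)=\nabla E*g(t).
\end{equation}
Indeed, by \eqref{oseen} the time integrals of $\nabla\Gamma*G$ and $\Gamma*\mu$ converge absolutely in $L^1_{\rm loc}$. The first identity then follows from Duhamel's formula on $(t-\tau,t)$, applied to spatial mollifications of $v$, since $\|e^{\tau\Delta}v(t-\tau)\|_\infty\le C\tau^{-1/4}\|v\|_{L^\infty(L^6)}\to0$ as $\tau\to\infty$. Both sides of the second identity have Laplacian $\Div g$. The left side is in $L^6$ and the right side vanishes at infinity by the estimate below, so they agree by Liouville's theorem.

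Fix $x$ with $r:=|x|>2\rho$. Let $\chi$ be a smooth function equal to $1$ for $|y-x|\le r/4$ and to $0$ for $|y-x|\ge r/2$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/r$. Split
\[
g=\chi g+\nu+\Div\big((1-\chi)G\big),\qquad\nu:=\mu+\nabla\chi\cdot G .
\]
We have $|\chi g|\le CNr^{-3}$ and $|\nabla(\chi g)|\le CNr^{-4}$, and $\nu(t)$ has total variation at most $CN$. On the supports of $\nu$ and $1-\chi$ we have $|x-y|\ge r/4$, hence $|x-y|\ge(r+|y|)/9$.

Differentiate \eqref{rep} $j$ times. In the third term, move the divergence onto $\Gamma$. In the first term, move one derivative onto $\chi g$ if $j=2$. With $i=\min\{j,1\}$, \eqref{oseen} gives
\[
\frac{|D^jv(x,t)|}{CN}\le r^{-3-j+i}\int_{|z|<r}\frac{dz}{|z|^{1+i}}+\int_0^\infty\frac{ds}{(r+\sqrt s)^{3+j}}+\int_{\R^3}\frac{dy}{(r+|y|)^{2+j}|y|^2}.
\]
Each of the three terms is a constant times $r^{-1-j}$. Finally, $|D^j\nabla E(z)|\le C|z|^{-2-j}$, which is the bound \eqref{oseen} for $j+1$. So the same computation, without the integration in $s$, gives $|D^j\pi|\le CNr^{-2-j}$ for $j=0,1$.
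\end{proof}

We now combine the two lemmas. Let $\ZZ$ be the Banach space of those $u\in\EE$ for which the first of the following quantities is finite:
\begin{align*}
\|u\|_\ZZ&:=\|u\|_\EE+\wn{u}_1+\wn{\nabla u}_2+\wn{D^2u}_3,\\
\|F\|_\YY&:=\|\Div F\|_{W^{2,2}(L^2)}+\wn{F}_2+\wn{\Div F}_3+\wn{\nabla\Div F}_4 .
\end{align*}

\begin{proposition}\label{lin}
Let $\|\xi\|_{W^{3,2}(0,T)}\le\varepsilon_*$, $f=\Div F$, and $N:=\|F\|_\YY+\|\eta\|_{W^{3,2}(0,T)}<\infty$. Then the solution given by Lemma \ref{L2} satisfies
\[
\|u\|_\ZZ+\|D^3u\|_{L^\infty(L^2)}+\wn{p}_2+\wn{\nabla p}_3\le CN .
\]
\end{proposition}

\begin{proof}
Since $\|\bar F\|_2\le C\wn{F}_2$, Lemma \ref{L2} applies and bounds $\|u\|_\EE$ and $\|p\|_{L^\infty(L^6)}$ by $CN$. At almost every time, $u$ solves the steady Stokes system with force $f-\partial_tu+\xi\cdot\nabla u$. Here $f$ and $\partial_tu$ are bounded by $CN$ in $L^\infty(W^{1,2}\cap W^{1,6})$, and $\nabla u$ is so bounded in $L^\infty(W^{1,2})$. Thus (A) with $(m,q)=(1,2)$ bounds $\nabla u$ in $L^\infty(W^{2,2})\subset L^\infty(W^{1,6})$. Then (A) with $(m,q)=(1,6)$ bounds $u$ in $L^\infty(W^{3,6})$ and $p$ in $L^\infty(W^{2,6})$. By Sobolev embedding,
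\begin{equation}\label{sup}
|u|+|\nabla u|+|D^2u|+|p|+|\nabla p|\le CN\qquad\text{in }\ov\Omega\times\R .
\end{equation}

Extend $u$ by $\eta(t)$ and $p$ by $0$ to $\Omega_0$. The extended $u$ is Lipschitz in $x$ and solenoidal, and Green's formula gives
\begin{gather}
\partial_tu-\xi\cdot\nabla u-\Delta u+\nabla p=\Div(\psi F)+\mu\qquad\text{in }\R^3\times\R,\label{ext}\\
\mu:=1_\Omega\Div\big((1-\psi)F\big)+1_{\Omega_0}\,\eta'+(\partial_nu-pn)\,d\sigma ,\label{mu}
\end{gather}
where $d\sigma$ is the surface measure of $\partial\Omega$. The measure $\mu(t)$ is supported in $\ov{B_{2R}}$, and its total variation is at most $CN$ by \eqref{sup}.

For a field $h$ on $\R^3\times\R$, put $h^*(y,t):=h(y-X(t),t)$. Then
\begin{equation}\label{frame}
\partial_th^*=(\partial_th-\xi\cdot\nabla h)^* .
\end{equation}
Since $|X|\le1$, the pair $(u^*,p^*)$ satisfies the hypotheses of Lemma \ref{pot} with $\rho=2R+2$ and with $CN$ in place of $N$. That lemma gives the weighted bounds for $|x|>2\rho+1$, and \eqref{sup} gives them in the rest of $\Omega$.
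\end{proof}

\section{Existence and Uniqueness for the Nonlinear Problem}

For $b=\Div B$, we measure the data by
\[
\DD:=\|\xi\|_{W^{3,2}(0,T)}+\|b\|_{W^{2,2}(L^2)}+\wn{B}_2+\wn{b}_3+\wn{\nabla b}_4=\|\xi\|_{W^{3,2}(0,T)}+\|B\|_\YY .
\]

\begin{theorem}\label{main}
Let $\xi$ and $B$ be $T$-periodic, with $\bar\xi=0$, and let $b=\Div B$. There is $\varepsilon_0=\varepsilon_0(\Omega,T)>0$ such that the following holds if $\DD<\varepsilon_0$.
\begin{enumerate}
\item[\rm(a)] Problem \eqref{NS} has a $T$-periodic solution $(u,p)$ with
\begin{multline*}
\sum_{j=0}^2\wn{D^ju}_{j+1}+\sum_{j=0}^1\wn{D^jp}_{j+2}+\|u\|_\EE+\|\partial_tu\|_{W^{1,\infty}(W^{1,2})}\\
+\|D^3u\|_{L^\infty(L^2)}+\|p\|_{L^\infty(W^{1,2})}\le C\DD .
\end{multline*}
\item[\rm(b)] If also $D^2b\in W^{1,2}(L^2)$, then
\[
\|D^4u\|_{W^{1,2}(L^2)}+\|D^3p\|_{W^{1,2}(L^2)}\le C\big(\DD+\|D^2b\|_{W^{1,2}(L^2)}\big).
\]
\item[\rm(c)] Every $T$-periodic solution $(u_1,p_1)$ with $\wn{u_1}_1<\infty$ and $\partial_tu_1$, $\nabla u_1$, $D^2u_1$, $p_1\in L^2(L^2)$ coincides with $(u,p)$.
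\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $\varepsilon_0\le\varepsilon_*$. For $v,z\in\ZZ$ we have $\Div(v\otimes z)=v\cdot\nabla z$. So \eqref{prod} with $(l,m)=(2,0)$ and the product rule give
\[
\|v\otimes z\|_\YY\le C\|v\|_\ZZ\|z\|_\ZZ .
\]
Let $Mv$ be the velocity given by Proposition \ref{lin} for $F=B-v\otimes v$ and $\eta=\xi$. Then
\[
\|Mv\|_\ZZ\le C_1(\DD+\|v\|_\ZZ^2),\qquad\|Mv-Mz\|_\ZZ\le C_1(\|v\|_\ZZ+\|z\|_\ZZ)\|v-z\|_\ZZ .
\]
If $4C_1^2\DD<1$, then $M$ is a contraction of the closed ball of radius $2C_1\DD$ in $\ZZ$. Its fixed point $u$ solves \eqref{NS} and obeys Proposition \ref{lin} with $N\le C\DD$. Two norms remain. The bound for $p$ in $L^\infty(W^{1,2})$ follows from its decay. The fields $\partial_tu$ and $\partial_t^2u$ are bounded by $C\|u\|_\EE$ in $W^{1,2}(L^2)\cap L^2(W^{2,2})$, which embeds in $L^\infty(W^{1,2})$.

(b) Let $g=b-\partial_tu+(\xi-u)\cdot\nabla u$, and apply (A) with $q=2$ to the Fourier coefficients of $-\Delta u+\nabla p=g$. We estimate $g$ by (a), by \eqref{prod}, and by $\|b\|_{2,2}\le C(\|b\|_2+\|D^2b\|_2)$. For $m=1,2$ this gives
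\begin{multline*}
\|D^2u\|_{W^{1,2}(W^{m,2})}+\|\nabla p\|_{W^{1,2}(W^{m,2})}\\
\le C\big(\DD+\|D^2b\|_{W^{1,2}(L^2)}+\|\nabla u\|_{W^{1,2}(W^{m,2})}\big).
\end{multline*}
For $m=1$ the last term is at most $C\|u\|_\EE$. The resulting estimate bounds the last term for $m=2$, and (b) follows.

(c) The differences $v=u_1-u$ and $\pi=p_1-p$ satisfy
\[
\partial_tv-\xi\cdot\nabla v+u_1\cdot\nabla v+v\cdot\nabla u=\Delta v-\nabla\pi,\qquad v|_{\partial\Omega}=0 .
\]
Multiply by $\phi_rv$, where $\phi_r(x,t)=1-\psi((x+X(t))/r)$, and integrate over $\Omega\times(0,T)$. Since $\partial_t\phi_r=\xi\cdot\nabla\phi_r$, the first two terms contribute $\frac12\iint(\partial_t-\xi\cdot\nabla)(\phi_r|v|^2)=0$. Integrating the other terms by parts, we get
\[
\iint\phi_r|\nabla v|^2\le\iint|u||v||\nabla v|+\iint|\nabla\phi_r||v|\,\big\{|\nabla v|+|\pi|+(|u|+|u_1|)|v|\big\}.
\]
The expression in braces lies in $L^2(L^2)$, while $|\nabla\phi_r||v|$ has norm $O(r^{-1/2})$ in that space. Let $r\to\infty$ and use Hardy's inequality $\||x|^{-1}v\|_2\le2\|\nabla v\|_2$. This gives
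\[
\|\nabla v\|_{L^2(L^2)}^2\le2\wn{u}_1\|\nabla v\|_{L^2(L^2)}^2 .
\]
For small $\varepsilon_0$ we have $2\wn{u}_1<1$. Hence $v=0$, and then $\pi=0$.
\end{proof}

\begin{remark}\label{rem3}
Theorem \ref{main} contains \cite[Theorem 3.1]{G}. There, $D^2b\in W^{1,2}(L^2)$ is assumed, and the quantity required to be small is equivalent to the sum of $\DD$, $\|\partial_tD^2b\|_{L^2(L^2)}$ and a local supremum of $|\nabla B|$. Uniqueness is proved there in a small ball. Parts (a) and (b) cover all the norms of the solution that appear in that theorem, once two slips in its printed form are corrected.

(i) The condition $u\in W^{2,\infty}(W^{1,2})$ must be read as a condition on $\partial_tu$ and $\nabla u$, as in \cite[Lemma 2.2]{G}, because $u$ itself need not lie in $L^2$. For example, $u=\epsilon\curl(\psi|x|^{-1}x\times e_1)\notin L^2$ and $p=0$ form the unique solution for $\xi=0$, $B=u\otimes u-\nabla u$ and small $\epsilon\ne0$.

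(ii) The right side of the estimate for $D^4u$ and $D^3p$ must include $\|D^2\bar b\|_2$, as it does in (b). Indeed, by \eqref{NS} this quantity is controlled by the norms of the solution. It is not controlled by the other norms of the data, as a steady, compactly supported and rapidly oscillating $B$ shows. It does not have to be small.
\end{remark}

\section{Far-Field Behavior and Steady Streaming}

Let $(u,p)$ be the solution of Theorem \ref{main}, extended to $\Omega_0$ by $(\xi,0)$, and let $w:=u-\bar u$ be the oscillatory part of $u$. Since $u\cdot\nabla u=0$ in $\Omega_0$, equation \eqref{ext} becomes
\begin{equation}\label{NSext}
\partial_tu-\xi\cdot\nabla u+\Div(u\otimes u)-\Delta u+\nabla p=\Div(\psi B)+\mu\qquad\text{in }\R^3\times\R,
\end{equation}
where $\mu$ is given by \eqref{mu} with $F=B$ and $\eta=\xi$. Let $\mathbb T(v,\pi)=\nabla v+(\nabla v)^\top-\pi I$ be the Cauchy stress. The field $\bar u$ is solenoidal and vanishes on $\partial\Omega$, so $n\cdot\mathbb T(\bar u,\bar p)=\partial_n\bar u-\bar pn$ there. Therefore
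\begin{equation}\label{beta}
\beta:=\bar\mu(\R^3)=\int_{\partial\Omega}n\cdot\big(\mathbb T(\bar u,\bar p)+\bar B\big)\,d\sigma,\qquad|\beta|\le C\DD ,
\end{equation}
where $n\cdot\bar B$ is understood as a normal trace.

The first lemma gives the decay of $w$. It also shows that the averaged drift is weaker than its apparent order.

\begin{lemma}\label{osc}
We have $\wn{w}_2\le C\DD$, and $\wn{w}_3\le C\DD$ if $\xi\equiv0$. Moreover, $\ov{\xi\cdot\nabla u}=\Div\ov{\xi\otimes w}=\Div H_0$ in $\R^3$ for some $H_0$ with $\wn{H_0}_3<\infty$.
\end{lemma}

\begin{proof}
The field $\partial_tu-\xi\cdot\nabla u$ equals $\Delta u-\nabla p-u\cdot\nabla u+b$ in $\Omega$ and $\xi'$ in $\Omega_0$. By Theorem \ref{main},
\[
\wn{\partial_tu-\xi\cdot\nabla u}_3\le C\DD .
\]
Since $|w(x,t)|\le\int_0^T|\partial_tu(x,s)|\,ds$, the bounds for $w$ follow. By \eqref{frame} we also have $\wn{\partial_tu^*}_3\le C\DD$. Hence, with $v:=\ov{u^*}$,
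\[
u(x,t)=v(x+X(t))+z(x,t),\qquad\wn{z}_3\le C\DD .
\]
The term $\xi\cdot\nabla v(x+X(t))=\partial_t[v(x+X(t))]$ has zero average, so we may take $H_0=\ov{\xi\otimes z}$.
\end{proof}

We recall the Landau solutions \cite{L,KS}. For each $\beta\in\R^3$ there is an explicit solenoidal field $U^\beta$, smooth away from $0$ and homogeneous of degree $-1$, such that
\[
-\Delta U^\beta+\Div(U^\beta\otimes U^\beta)+\nabla P^\beta=\beta\delta_0\qquad\text{in }\R^3
\]
for some $P^\beta$. Moreover, $\sup|x||U^\beta(x)|\to0$ as $\beta\to0$.

Let $S$ be the fundamental tensor of the steady Stokes system, so that $|D^jS(z)|\le C|z|^{-1-j}$. By scaling,
\begin{equation}\label{conv}
\int_{\R^3}\frac{dy}{|x-y|^2|y|^{2+a}}=\frac{c_a}{|x|^{1+a}},\qquad0\le a<1,
\end{equation}
and $c_a$ is bounded for $0\le a\le\frac12$.

\begin{lemma}\label{landau}
For $\alpha\in(0,1)$ there is $\kappa>0$, independent of $\alpha$ when $\alpha\le\frac12$, with the following property. Let $v$ be a solenoidal distributional solution of
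\[
-\Delta v+\Div(v\otimes v)+\nabla\pi=\Div H+\nu\qquad\text{in }\R^3,
\]
where $\wn{H}_{2+\alpha}<\infty$ and $\nu$ is a compactly supported measure with $\nu(\R^3)=\beta$. If $\wn{v}_1+|\beta|\le\kappa$, then $|x|^{1+\alpha}|v-U^\beta|$ is bounded.
\end{lemma}

\begin{proof}
Put $\|z\|_{(a)}:=\operatorname{ess\,sup}|x|^{1+a}|z(x)|$ and $Kz:=-\nabla S*(z\otimes v+U^\beta\otimes z)$. By \eqref{conv}, for small $\kappa$ the operator $K$ has norm at most $\frac12$ with respect to both $\|\cdot\|_{(0)}$ and $\|\cdot\|_{(\alpha)}$. The difference $z=v-U^\beta$ has $\|z\|_{(0)}<\infty$, and
\[
z-Kz=z_0:=S*(\nu-\beta\delta_0)+\nabla S*H .
\]
Indeed, the two sides differ by a solution of the homogeneous Stokes system. Such a solution is biharmonic, and this one vanishes at infinity, so it is zero.

The measure $\nu-\beta\delta_0$ has zero mass, so its potential is $O(|x|^{-2})$ at infinity. By \eqref{conv}, $z_0=O(|x|^{-1-\alpha})$ there. Also $\|z_0\|_{(0)}=\|z-Kz\|_{(0)}<\infty$, and hence $\|z_0\|_{(\alpha)}<\infty$. The series $z=\sum_{k\ge0}K^kz_0$ therefore converges in both norms.
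\end{proof}

To state the result also in the form given in \cite{G}, fix a bounded, compactly supported function $\theta$ with $\int\theta=1$, and consider the steady problem
\begin{equation}\label{aux}
-\Delta U+U\cdot\nabla U+\nabla P=\Div\big(\psi\,\ov{\xi\otimes w}\big)+\theta\beta,\qquad\Div U=0\qquad\text{in }\R^3 .
\end{equation}

\begin{theorem}\label{far}
Let $\alpha\in(0,1)$. There is $\varepsilon_1=\varepsilon_1(\Omega,T,\theta,\alpha)\in(0,\varepsilon_0]$, independent of $\alpha$ when $\alpha\le\frac12$, such that the following holds. If $\DD<\varepsilon_1$ and $\wn{\bar B}_{2+\alpha}<\infty$, then in $\Omega$
\[
u(x,t)=U^\beta(x)+\sigma(x)+w(x,t),\qquad\wn{\sigma}_{1+\alpha}+\wn{w}_2<\infty,
\]
with $\beta$ given by \eqref{beta}. If $\xi\equiv0$, then also $\wn{w}_3<\infty$. No other field homogeneous of degree $-1$ can take the place of $U^\beta$. Finally, \eqref{aux} has a solution with $\wn{U}_1\le C\DD$, and every such solution satisfies $\wn{U-U^\beta}_{1+\alpha}<\infty$ in $\Omega$. The decomposition thus also holds with $U$ in place of $U^\beta$.
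\end{theorem}

\begin{proof}
The bounds for $w$ are in Lemma \ref{osc}. Averaging \eqref{NSext} and using the same lemma, we find
\[
-\Delta\bar u+\Div(\bar u\otimes\bar u)+\nabla\bar p=\Div\big(\psi\bar B+H_0-\ov{w\otimes w}\big)+\bar\mu\qquad\text{in }\R^3 .
\]
The tensor on the right is bounded and $O(|x|^{-2-\alpha})$, and $\wn{\bar u}_1+|\beta|\le C\DD$. So Lemma \ref{landau} gives the bound for $\sigma=\bar u-U^\beta$. Two fields homogeneous of degree $-1$ that differ by $O(|x|^{-1-\alpha})$ are equal, which gives the uniqueness of $U^\beta$.

By \eqref{conv} and the local integrability of $\nabla S$, we have $\wn{\nabla S*G}_1\le C\wn{G}_2$. For small $\DD$, the contraction principle therefore solves
\[
U=S*(\theta\beta)+\nabla S*\big(\psi\,\ov{\xi\otimes w}-U\otimes U\big)
\]
with $\wn{U}_1\le C\DD$, and this $U$ solves \eqref{aux}. By Lemma \ref{osc}, the right side of \eqref{aux} equals $\Div\big(H_0-(1-\psi)\ov{\xi\otimes w}\big)+\theta\beta$. Hence Lemma \ref{landau} applies to every solution with $\wn{U}_1\le C\DD$.
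\end{proof}

\begin{remark}\label{rem4}
Theorem \ref{far}, with $\alpha$ replaced by $\min\{\alpha,\frac12\}$, contains \cite[Theorem 4.1]{G}. There the profile is a solution of \eqref{aux}, determined up to faster decaying terms, and $\wn{\bar B}_{2+\alpha}$ is assumed to be small. The signs in \eqref{beta} and \eqref{aux} are those obtained by averaging \eqref{NS}. The averaged equation in \cite{G} is printed with the opposite sign on its forcing tensor, and its Landau solutions are labelled by $-\beta$.
\end{remark}

\end{document}
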